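\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcounter{ex}[section]
\renewcommand\theex{\thesection.\arabic{ex}}
\newenvironment{Example}{\bigbreak\noindent\refstepcounter{ex}%
\textbf{$\blacktriangleright$ Example \theex.\ }}{\hfill$\blacktriangleleft$\par\bigbreak}

\newcommand\E{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\Var{\operatorname{Var}}
\newcommand\Id{\mathrm{Id}}
\newcommand\id{\mathrm{id}}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cG{\mathcal G}
\newcommand\cO{\mathcal O}
\newcommand\rt{\varnothing}
\newcommand\Case{\smallbreak\noindent$\triangleright$\ }

\title{Endogeny through coherent differentiation}
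\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recursion on an infinite random tree can have stationary solutions which are not functions of the tree. Those which are such functions are called endogenous. Johnson, Podder and Skerman characterized them for tree automata with two states and left open the case of three or more states. We solve the problem for every finite state space, with no moment, symmetry or irreducibility assumption: a solution is endogenous if and only if, almost surely, no infinite branch consists of pivotal vertices. We also show that the two-state criterion, stated in terms of criticality, fails with nine states. The proof applies Ehrhard's coherent differentiation to a power series acting on covariance operators.
\end{abstract}

\section*{Introduction}
Recursive tree processes were given a general framework by Aldous and Bandyopadhyay~\cite{AB}. Each vertex of an infinite tree carries an independent random \emph{innovation}, and its state is computed from this innovation and from the states of its children. Any law reproduced by this rule extends to a stationary process on the whole tree. Since the recursion has no base case, the state of the root need not be a function of the innovations: some randomness may come from infinity. When none does, the process is \emph{endogenous}.

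The matter is delicate even with finitely many states. The probability that a Poisson Galton--Watson tree contains an infinite binary tree at its root solves $x=1-e^{-\lambda x}(1+\lambda x)$, an equation with three solutions for large $\lambda$. Spencer asked whether the middle one is the probability of another set of trees obeying the same recursion. This is an endogeny problem, and Johnson, Podder and Skerman~\cite{JPS} solved it for tree automata with two states. Call a vertex \emph{pivotal} if changing its state can change that of the root. The pivotal vertices form a branching process. Under a logarithmic moment condition, they prove that endogeny holds exactly when this process is subcritical or critical, and they ask for an extension to three or more states. On the binary tree, Warren~\cite{Warren} had obtained a first moment criterion for any finite number of states, which is decisive away from criticality.

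Two obstacles stand in the way of a full answer. The linearized recursion, on which first moment criteria rely, can have infinite coefficients. And when it is finite and critical, it does not decide the matter, as we shall see on an example. We are thus left with the following question.
\begin{quote}
Which solutions of a recursion with finitely many states are endogenous?
\end{quote}
We prove that they are exactly those for which, almost surely, there is no infinite branch of pivotal vertices (Theorem~\ref{th:main}).

Our method comes from the semantics of programming languages. Let $f(x)=\sum a_dx^d$ with $a_d\geq0$ and $\sum a_d\leq1$. The derivative of $f$ may be infinite at $1$, but $f(x)+f'(x)u\leq f(x+u)$ whenever $x,u\geq0$ and $x+u\leq1$. Ehrhard's \emph{coherent differentiation}~\cite{Ehr21} is built on this fact. Addition is only partial, and the differential is the transformation $(x,u)\mapsto(f(x),f'(x)u)$ of \emph{summable pairs}, which is always bounded and is compatible with composition.

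A recursive tree process comes with a natural summable pair: the covariance explained by the innovations and the covariance which they leave unexplained. One step of the recursion acts on covariances by a power series with positive coefficients. Differentiating it on summable pairs removes the first obstacle. For the second, we show that if endogeny fails without supercriticality, then this pair is, on a suitable subspace, a fixpoint of the differential. The unexplained randomness is then carried by boundedly many branches.

\paragraph*{Content.}
Section~\ref{sec:prelim} defines pivotal vertices and their growth rate $\rho$. It also introduces our running example, a tree automaton which is critical and not endogenous. In Section~\ref{sec:pairs} we construct the covariance map and its differential. In Section~\ref{sec:fix} we use them to prove that endogeny implies $\rho\leq1$, and that when $\rho\leq1$ a failure of endogeny produces a pivotal branch. Section~\ref{sec:branch} proves the converse of the last statement by an algebraic analysis of such a branch. These results are assembled in Section~\ref{sec:criterion}.

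\paragraph*{Related work.}
The closest results are those of~\cite{JPS} and~\cite{Warren}. Besides the two-state theorem, \cite{JPS} shows that subcriticality suffices for any number of states. Warren proves endogeny in the subcritical case and its failure in the supercritical case. In the critical case he obtains endogeny under additional irreducibility and non-degeneracy hypotheses. The use of an orthogonal decomposition and of a matrix indexed by pairs of states is due to him, in the line of~\cite{TV}. To our knowledge the general critical case, the criterion by pivotal branches and the removal of all moment conditions are new.

Endogeny is also equivalent to the uniqueness of the solution of a nonlinear bivariate equation~\cite{AB,MSS}. Our covariance map is a form of that equation, and Lemma~\ref{lem:meaning}(2) is a form of the iterative criterion of~\cite{AB}. When every vertex has one child, our theorem reduces to the coalescence condition of coupling from the past~\cite{PW}.

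From~\cite{Ehr21}, which builds on~\cite{Ehr19}, we take the differential of summable pairs but not its categorical axiomatization. We prove directly what we need. Our higher coefficients are analogous to the coherent Taylor expansion of~\cite{EW}. The eigenvector argument of Section~\ref{sec:fix} is modelled on the classical proof that critical branching processes die out. The restriction to the image of an idempotent in Section~\ref{sec:branch} is borrowed from tame congruence theory~\cite{HM}.

\section{Preliminary notions and results}\label{sec:prelim}

\subsection{Recursive tree processes}
Let $\N=\{1,2,\dots\}$ and $[k]=\{1,\dots,k\}$. A \emph{vertex} is a finite word $v$ over $\N$. Its \emph{level} is its length $|v|$, its children are the words $vi$, and the root is the empty word $\rt$. Two vertices are \emph{incomparable} if neither is a prefix of the other. An \emph{antichain} is a finite nonempty tuple of pairwise incomparable vertices.

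\begin{definition}
A \emph{recursion} consists of a finite set $S$ of states, a standard probability space $(\Theta,\mu)$, a measurable map $g:\Theta\times S^\N\to S$, and a probability $\nu$ on $S$ which is the image of $\mu\otimes\nu^\N$ under $g$.
\end{definition}

We always replace $S$ by the support of $\nu$, modifying $g$ on a null set, so that $\nu(s)>0$ for all $s$. We leave aside the trivial case $|S|=1$. A \emph{tree automaton} on a Galton--Watson tree is the special case where the innovation is a number $N$ of children and $g$ is a symmetric function of its first $N$ inputs.

The \emph{process} of the recursion is a family $(\xi_v,X_v)$ indexed by the vertices such that $X_v=g(\xi_v,(X_{vi})_{i\in\N})$ and such that, for each $n$, the variables $\xi_u$ ($|u|<n$) and $X_v$ ($|v|=n$) are independent with respective laws $\mu$ and $\nu$. It exists and is unique in law by Kolmogorov's theorem. The \emph{subprocess} at $v$ is $(\xi_{vu},X_{vu})_u$.

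Let $\cG_n=\sigma(\xi_u:|u|<n)$, and let $\cG$ be generated by all the innovations. The subprocesses at level $n$ are independent copies of the process, independent of $\cG_n$. Hence they are also conditionally independent given $\cG$.

\begin{definition}
The recursion is \emph{endogenous} if $X_\rt$ is almost surely equal to a $\cG$-measurable variable.
\end{definition}

\subsection{Operations and pivotal vertices}
Let $\mathbf v=(v_1,\dots,v_k)$ be an antichain. Replace each $X_{v_j}$ by a state $s_j$, and evaluate the recursion again at the strict prefixes of the $v_j$. We denote by $\pi_{\mathbf v}(s_1,\dots,s_k)$ the state obtained at the root. The random map $\pi_{\mathbf v}:S^k\to S$ and the subprocesses at $v_1,\dots,v_k$ are independent, and $X_\rt=\pi_{\mathbf v}(X_{v_1},\dots,X_{v_k})$. We write $\pi^u_{\mathbf v}$ for the same map computed in the subprocess at $u$. Thus $\pi_{uv}=\pi_u\circ\pi^u_v$, with independent factors.

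\begin{definition}
A vertex $v$ is \emph{pivotal} if $\pi_v$ is not constant. A \emph{pivotal branch} is an infinite sequence $\rt,i_1,i_1i_2,\dots$ of pivotal vertices.\footnote{The existence of such a branch is an analytic event. We work with completed probability spaces.}
\end{definition}

An operation $p:S^k\to S$ is \emph{attainable} if $\Prob(\pi_{\mathbf v}=p)>0$ for some antichain $\mathbf v$. Almost surely all the $\pi_{\mathbf v}$ are attainable. Independence and the positivity of $\nu$ give two closure properties.

\smallbreak\noindent\textbf{(O-comp)} Substituting an attainable operation, with fresh variables, for an argument of another one gives an attainable operation.

\smallbreak\noindent\textbf{(O-const)} Fixing some, but not all, arguments of an attainable operation gives an attainable operation.
\smallbreak

For $h:S\to S$ we set $w_n(h)=\sum_{|v|=n}\Prob(\pi_v=h)\in[0,\infty]$. With the convention $0\cdot\infty=0$, we have
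\begin{equation}\label{eq:words}
w_n(h)=\sum_{h_1\circ\cdots\circ h_n=h}w_1(h_1)\cdots w_1(h_n)\,.
\end{equation}

\begin{Example}\label{ex:def}
Our running example is a tree automaton with $N$ uniform on $\{1,2,3\}$. A state consists of a \emph{colour} in $\{1,2,3\}$ and a \emph{sign} in $\{-1,0,1\}$. The colour of a vertex is its number $N$ of children. One of these children is \emph{eligible} if none of the others has the same colour. A vertex takes the sign of the child of least colour among its eligible children of nonzero sign. It takes the sign $0$ if there is no such child.

The vertices reached from the root through eligible children form a three-type Galton--Watson process. A vertex of colour $j$ has on average $\frac j3(\frac23)^{j-1}$ eligible children of each colour. So the mean matrix is positive, with spectral radius $\frac13+\frac49+\frac49>1$, and the survival probability $\theta_j$ from colour $j$ is positive. Extinction is possible within two generations, so $\theta_j<1$. We take $\nu(j,0)=(1-\theta_j)/3$ and $\nu(j,\pm1)=\theta_j/6$. This law is reproduced by the rule, since survival obeys the same recursion as having a nonzero sign, and the rule commutes with the reversal of all signs.

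This reversal preserves the innovations and the law of the process, so the recursion is not endogenous. Consider the vertices of level $n$ which have a nonzero sign and are reached through eligible children, and order them lexicographically by the colours along their paths. Call the first one the \emph{leader}. The root has the sign of the leader, or the sign $0$ if there is no leader. When its sign is nonzero, the leaders form a pivotal branch.
\end{Example}

\subsection{The growth rate}
Let $Z_{n,k}$ be the number of pivotal vertices in $[k]^n$. Let $P_k$ be the matrix indexed by ordered pairs of distinct states with entries
\[
P_k((a,b),(c,d))=\sum_{i\leq k}\Prob(\pi_i(c)=a,\ \pi_i(d)=b)\,.
\]
The entries of $P_k^n$ are the corresponding sums over $v\in[k]^n$, and their total lies between $\E Z_{n,k}$ and $|S|^2\,\E Z_{n,k}$. So the spectral radius of $P_k$ is $\rho_k=\lim_n(\E Z_{n,k})^{1/n}$. The \emph{growth rate} is $\rho=\sup_k\rho_k\in[0,\infty]$. The recursion is subcritical, critical or supercritical according as $\rho<1$, $\rho=1$ or $\rho>1$.

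\begin{lemma}\label{lem:growth}
We have $\rho\leq1$ if and only if, for all $n$ and all distinct states $a,b$,
\begin{equation}\label{eq:diag}
\sum_{|v|=n}\Prob(\pi_v\text{ fixes $a$ and $b$})\leq1\,.
\end{equation}
If $\rho>1$, a pivotal branch exists with positive probability.
\end{lemma}
\begin{proof}
A nonnegative matrix has spectral radius at most $1$ exactly when all diagonal entries of all its powers are at most $1$. Applying this to each $P_k$ gives the equivalence.

If $\rho>1$, choose $n,k,a,b$ such that the sum in~\eqref{eq:diag}, restricted to $[k]^n$, exceeds $1$. Condition on $X_\rt=a$, and declare $v\in[k]^n$ an offspring of the root if $X_v=a$ and $\pi_v$ fixes $a$ and $b$. The mean number of offspring is that restricted sum. Repeating the construction in the subprocesses of the offspring gives a supercritical Galton--Watson process. All its vertices are pivotal, because their maps fix $a$ and $b$.
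\end{proof}

\begin{Example}\label{ex:critical}
The running example is critical. Suppose that $|v|=n\geq1$ and that $\pi_v$ fixes $a\neq b$. These states have the same colour, so one of them, say $a$, has a nonzero sign. If moreover $X_v=a$, then $X_\rt=a$ and $v$ is the leader: otherwise, replacing $a$ by $b$ at $v$ would change neither eligibility nor the leader, and would leave the root in state $a$. So the events $\{X_v=a,\ \pi_v\text{ fixes $a$ and $b$}\}$ are disjoint and contained in $\{X_\rt=a\}$. Dividing by $\nu(a)$ gives~\eqref{eq:diag}. On the other hand $\E Z_{n,3}$ is at least the probability of a nonzero sign, so $\rho=1$.
\end{Example}

\subsection{Two classical theorems}
\noindent\textbf{(PF)} Let $\cC$ be a nonzero closed pointed convex cone spanning a finite dimensional real space. If a linear map $L$ with spectral radius $r$ preserves $\cC$, there is a nonzero linear form $\ell$, nonnegative on $\cC$, such that $\ell\circ L=r\ell$. See~\cite[Chapter~1]{BP}.

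\smallbreak\noindent\textbf{(Ext)} Consider a Galton--Watson process with finitely many types, whose mean matrix is finite and irreducible with spectral radius at most $1$. It dies out almost surely, unless every individual has almost surely exactly one child. This is the irreducible case of Sevast'yanov's theorem~\cite[Chapter~II, \S10]{Harris}.

\section{Summable pairs of covariances}\label{sec:pairs}
Let $H\subseteq L^2(\nu)$ be the space of functions of mean zero. For a symmetric operator $K$ on $H$ and $\varphi\in\R^S$, we write $K[\varphi]=\langle\varphi^\circ,K\varphi^\circ\rangle$, where $\varphi^\circ=\varphi-\nu(\varphi)$. Operators are ordered as quadratic forms, and we set $\cB=\{K:0\leq K\leq\Id\}$.

\begin{definition}
A pair $(K,U)\in\cB^2$ is \emph{summable} if $K+U\in\cB$.
\end{definition}

\subsection{The covariance map}
Splitting each factor $L^2(\nu)$ into constants and $H$ gives the Hoeffding decomposition
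\[
L^2(\mu\otimes\nu^\N)=\bigoplus_{I\subseteq\N\text{ finite}}L^2(\mu)\otimes H^{\otimes I}\,.
\]
For $\varphi\in H$, let $\varphi_I$ be the components of $\varphi\circ g$. Since $g$ has law $\nu$, we have $\sum_I\|\varphi_I\|^2=\|\varphi\|^2$. The \emph{covariance map} $\Phi:\cB\to\cB$ is defined by
\[
\Phi(K)[\varphi]=\sum_I\langle\varphi_I,K^{\otimes I}\varphi_I\rangle\,,
\]
where tensor products of operators act trivially on $L^2(\mu)$. It is monotone, it is continuous by dominated convergence, and $\Phi(\Id)=\Id$.

The first $n$ levels of the tree form a recursion with innovation $(\xi_u)_{|u|<n}$ and inputs $(X_v)_{|v|=n}$. We denote its covariance map by $\Phi_n$.

\begin{lemma}\label{lem:comp}
The map $\Phi_n$ is the $n$-th iterate of $\Phi$.
\end{lemma}
\begin{proof}
Extend $K$ to $L^2(\nu)$ by the identity on constants. Let $\Gamma_n$ act by this extension on each input of level $n$, and trivially on the innovations. Then $\Phi_n(K)[\varphi]=\langle\varphi(X_\rt),\Gamma_n\varphi(X_\rt)\rangle$ for $\varphi\in H$. The operator $\Gamma_{n+1}$ is a self-adjoint contraction which fixes constants. It acts factor by factor on a product of functions of disjoint sets of variables.

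Let $F=\alpha(\xi_\rt)\prod_{i\in I}\psi_i(X_i)$ with $\psi_i\in H$, and let $F'$ be a second product of this form. Then $\langle F,\Gamma_{n+1}F'\rangle$ vanishes if $I\neq I'$, and equals $\langle\alpha,\alpha'\rangle\prod_{i\in I}\langle\psi_i,\Phi_n(K)\psi'_i\rangle$ if $I=I'$. By bilinearity and density, $\Phi_{n+1}(K)=\Phi(\Phi_n(K))$.
\end{proof}

\subsection{Its differential}
For $K\in\cB$ and a symmetric operator $U$, define the $i$-th partial derivative by
\[
(\partial_i\Phi(K)\cdot U)[\varphi]
=\sum_{I\ni i}\langle\varphi_I,(U^{\otimes\{i\}}\otimes K^{\otimes I\setminus\{i\}})\varphi_I\rangle\,.
\]
It is linear and positive in $U$, and continuous in $K$. The sum $\Phi'(K)\cdot U=\sum_i\partial_i\Phi(K)\cdot U$ may diverge, in particular at $K=\Id$. The next theorem shows that it converges on summable pairs.

\begin{theorem}\label{th:diff}
Let $(K,U)$ be summable. There are operators $C_d\geq0$, for $d\geq0$, such that $C_0=\Phi(K)$, $C_1=\Phi'(K)\cdot U$ and
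\begin{align}
\Phi(K+tU)&=\sum_{d\geq0}t^dC_d\qquad(0\leq t\leq1)\,,\label{eq:taylor}\\
\sum_i(\partial_i\Phi(K+U)\cdot U)[\varphi]&=\sum_{d\geq1}d\,C_d[\varphi]\in[0,\infty]\,.\label{eq:top}
\end{align}
In particular $\mathsf D\Phi(K,U)=(\Phi(K),\Phi'(K)\cdot U)$ is a summable pair, with sum at most $\Phi(K+U)$.
\end{theorem}
\begin{proof}
Set
\[
C_d[\varphi]=\sum_I\ \sum_{J\subseteq I,\ |J|=d}
\langle\varphi_I,(U^{\otimes J}\otimes K^{\otimes I\setminus J})\varphi_I\rangle\,.
\]
All terms are nonnegative, so sums can be rearranged. Expanding $(K+tU)^{\otimes I}$ gives~\eqref{eq:taylor}, and the case $t=1$ shows that $C_d$ is finite. When we expand the left hand side of~\eqref{eq:top}, the term indexed by $(I,J)$ appears once for each $i\in J$.
\end{proof}

\subsection{Reading the derivatives on the tree}
Define a summable pair $(K_*,U_*)$ by
\[
K_*[\varphi]=\Var\E[\varphi(X_\rt)\mid\cG]\,,\qquad U_*=\Id-K_*\,.
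\]
Then $U_*[\varphi]=\E\Var(\varphi(X_\rt)\mid\cG)$, so endogeny means that $U_*=0$. Given $\varphi$ and a vertex $v$, we set
\[
Y_v=\E[\varphi(X_\rt)\mid\cG,X_v]-\E[\varphi(X_\rt)\mid\cG]\,.
\]

\begin{lemma}\label{lem:meaning}
The following properties hold.
\begin{enumerate}
\item $(\partial_i\Phi(\Id)\cdot U)[\varphi]=\E\,U[\varphi\circ\pi_i]$.
\item $\Phi^n(0)$ increases to $K_*$, and $\Phi(K_*)=K_*$.
\item If $|v|=n\geq1$, then $(\partial_v\Phi_n(K_*)\cdot U_*)[\varphi]=\E Y_v^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), extend $U$ by $0$ on constants and let it act on the $i$-th input only. The left hand side is the quadratic form of this operator at $\varphi\circ g$. Integrating first over the $i$-th input gives the right hand side.

For (2), only $I=\emptyset$ contributes to $\Phi_n(0)$, so that $\Phi_n(0)[\varphi]=\Var\E[\varphi(X_\rt)\mid\cG_n]$. We conclude by martingale convergence, Lemma~\ref{lem:comp} and the continuity of $\Phi$.

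For (3), let $F=\alpha\prod_{u\in I}\psi_u(X_u)$, where $\alpha\in L^2(\cG_n)$, $I$ is a finite subset of level $n$ and $\psi_u\in H$. The variable $\bar\psi_u=\E[\psi_u(X_u)\mid\cG]$ is a centred function of the innovations of the subprocess at $u$. The difference $\E[F\mid\cG,X_v]-\E[F\mid\cG]$ vanishes if $v\notin I$, and otherwise equals
\[
\alpha\,(\psi_v(X_v)-\bar\psi_v)\prod_{u\in I\setminus\{v\}}\bar\psi_u\,.
\]
By independence, the inner product of two such expressions is $0$ if $I\neq I'$. If $I=I'$, it is $\langle\alpha,\alpha'\rangle\langle\psi_v,U_*\psi'_v\rangle\prod_{u\in I\setminus\{v\}}\langle\psi_u,K_*\psi'_u\rangle$. The formula follows by bilinearity and density.
\end{proof}

Put $L_k=\sum_{i\leq k}\partial_i\Phi(\Id)$, a linear map on symmetric operators.

\begin{lemma}\label{lem:radius}
The spectral radius of $L_k$ is $\rho_k$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:meaning}(1) gives $(L_k^nU)[\varphi]=\sum_{v\in[k]^n}\E\,U[\varphi\circ\pi_v]$. Only pivotal vertices contribute, so $\|L_k^n\|\leq C\,\E Z_{n,k}$ with $C$ independent of $n$. Taking $U=\Id$ and summing over the indicator functions $\varphi$ of the states gives $\|L_k^n\|\geq c\,\E Z_{n,k}$ with $c>0$.
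\end{proof}

\section{Differentiation at a least fixpoint}\label{sec:fix}

\subsection{Endogeny bounds the growth rate}
Since $\Phi'(\Id)$ need not exist, we approach $\Id$ through summable pairs.

\begin{theorem}\label{th:bound}
If the recursion is endogenous, then $\rho\leq1$.
\end{theorem}
\begin{proof}
For $0<t<1$, let $K_t$ be the increasing limit of $(t\Phi)^n(0)$. Then $K_t=t\Phi(K_t)\leq t\Id$, so $U_t=\Id-K_t$ is positive definite. For fixed $n$ we have $(t\Phi)^n(0)\to\Phi^n(0)$ as $t\to1$, and endogeny gives $\Phi^n(0)\to\Id$. Hence $K_t\to\Id$.

Theorem~\ref{th:diff} applied to $(K_t,U_t)$ gives
\[
\Phi'(K_t)\cdot U_t\leq\Id-\Phi(K_t)\leq U_t\,.
\]
So the positive linear map $\sum_{i\leq k}\partial_i\Phi(K_t)$ preserves the order interval $[-U_t,U_t]$, which is a bounded neighbourhood of $0$. Its spectral radius is therefore at most $1$. As $t\to1$ this map converges to $L_k$. By continuity of the spectral radius and Lemma~\ref{lem:radius}, we get $\rho_k\leq1$ for every $k$.
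\end{proof}

\subsection{A fixpoint of the differential}
Theorem~\ref{th:diff} always gives $\Phi_n'(K_*)\cdot U_*\leq U_*$. When $\rho\leq1$, equality holds in some direction, and this direction can be chosen independently of $n$.

\begin{lemma}\label{lem:fix}
Assume that $\rho\leq1$ and $U_*\neq0$. There is $\varphi\in H$ such that
\[
(\Phi_n'(K_*)\cdot U_*)[\varphi]=U_*[\varphi]>0\qquad\text{for all }n\geq1\,.
\]
\end{lemma}
\begin{proof}
Let $C_d$ be the coefficients of Theorem~\ref{th:diff} for $(K_*,U_*)$. Both $K_*$ and $\Id$ are fixpoints of $\Phi$, so $U_*=\sum_{d\geq1}C_d$. By~\eqref{eq:top} and Lemma~\ref{lem:meaning}(1),
\begin{equation}\label{eq:excess}
\sum_i\E\,U_*[\varphi\circ\pi_i]=U_*[\varphi]+\sum_{d\geq2}(d-1)C_d[\varphi]\,.
\end{equation}
Call a subspace $W\subseteq\R^S$ \emph{stable} if it contains the constants and $\varphi\circ\pi_i\in W$ almost surely, for all $\varphi\in W$ and all $i$. On $W_0=\{\varphi:U_*[\varphi]=0\}$, all the forms $C_d$ with $d\geq1$ vanish. So $W_0$ is stable by~\eqref{eq:excess}.

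\Case\emph{A subinvariant linear form.}
Let $\cC$ be the cone of operators $B\geq0$ whose form vanishes on $W_0$. It contains $U_*$ and is preserved by each $L_k$. By \textbf{(PF)} and Lemma~\ref{lem:radius}, there is a linear form $\ell_k$ of norm $1$ on the span of $\cC$, nonnegative on $\cC$, such that $\ell_k(L_kB)\leq\ell_k(B)$ for $B\in\cC$. Let $\ell$ be a limit point of the $\ell_k$. Since $L_kB$ increases with $k$, we obtain
\begin{equation}\label{eq:subinv}
\ell(L_kB)\leq\ell(B)\qquad\text{for all $k$ and all }B\in\cC\,.
\end{equation}
The cone $\cC$ is that of positive operators on $W_0^\perp$, which is self-dual. Hence $\ell(B)=\sum_{j=1}^rB[\varphi_j]$ for some $r\geq1$ and some nonzero $\varphi_j\in W_0^\perp$. Let $W$ be spanned by $W_0$ and the $\varphi_j$.

\Case\emph{The higher coefficients vanish on $W$.}
In~\eqref{eq:subinv}, first take for $B$ the orthogonal projection onto $W^\perp$. Then $\ell(B)=0$, so $\varphi_j\circ\pi_i\in W$ almost surely, and $W$ is stable. Next take $B=U_*$ and let $k\to\infty$. Comparison with~\eqref{eq:excess} gives $C_d[\varphi_j]=0$ for all $d\geq2$. The zero set of a positive semidefinite form is a subspace, so these $C_d$ vanish on $W$. Now~\eqref{eq:taylor} reads
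\begin{equation}\label{eq:segment}
\Phi(K_*+tU_*)[\varphi]=(K_*+tU_*)[\varphi]\qquad(\varphi\in W,\ 0\leq t\leq1)\,.
\end{equation}

\Case\emph{Iteration.}
Let $\varphi\in W\cap H$. By stability and Lemma~\ref{lem:meaning}(1), the projection onto $W^\perp$, acting on any factor $i\in I$, annihilates $\varphi_I$. Thus $\varphi_I\in L^2(\mu)\otimes(W\cap H)^{\otimes I}$. It follows that the restriction of the form $\Phi(K)$ to $W$ depends only on the restriction of the form $K$ to $W$. So~\eqref{eq:segment} can be iterated, and by Lemma~\ref{lem:comp} it holds with $\Phi_n$ in place of $\Phi$. We identify the coefficient of $t$, using Theorem~\ref{th:diff} for $\Phi_n$, and we take $\varphi=\varphi_1\notin W_0$.
\end{proof}

\subsection{From the fixpoint to a branch}
\begin{theorem}\label{th:tobranch}
If $\rho\leq1$ and the recursion is not endogenous, then a pivotal branch exists with positive probability.
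\end{theorem}
\begin{proof}
Take $\varphi$ as in Lemma~\ref{lem:fix}. By Lemma~\ref{lem:meaning}(3), we have $\sum_{|v|=n}\E Y_v^2=\E Y_\rt^2>0$ for all $n$. Given $\cG$, the $X_v$ of level $n$ are independent, and $Y_v$ is the orthogonal projection of $Y_\rt$ onto the centred functions of $X_v$. The conditional Bessel inequality is therefore almost surely an equality, that is,
\begin{equation}\label{eq:additive}
Y_\rt=\sum_{|v|=n}Y_v\,,
\end{equation}
with conditionally independent terms. Call $v$ \emph{active} if $\E[Y_v^2\mid\cG]>0$. The root is active with positive probability, and in that case every level contains an active vertex. The three following statements hold almost surely.

\Case\emph{Each level has at most $|S|-1$ active vertices.}
A sum of $j$ independent nonconstant real variables has at least $j+1$ points in its support. Adding an independent remainder does not reduce this number. Given $\cG$, however, $Y_\rt$ takes at most $|S|$ values.

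\Case\emph{The parent of an active vertex is active.}
Equation~\eqref{eq:additive} at the level of $v$ and conditional independence give $Y_{vi}=\E[Y_\rt\mid\cG,X_{vi}]=\E[Y_v\mid\cG,X_{vi}]$.

\Case\emph{Active vertices are pivotal.}
Write $Y_v=y_v(X_v)$, where $y_v$ is a $\cG$-measurable function on $S$. By~\eqref{eq:additive} we have $\varphi(\pi_v(X_v))=y_v(X_v)+R$, where $R$ depends only on the innovations and on the other states of the level of $v$. Given $\cG$, the state $X_v$ is independent of $(\pi_v,R)$. So $\varphi(\pi_v(s))=y_v(s)+R$ for every $s$ such that $\Prob(X_v=s\mid\cG)>0$. If $v$ is active, $y_v$ takes two values on these states, and $\pi_v$ is not constant.
\smallbreak

When the root is active, K\"onig's lemma now yields a pivotal branch.
\end{proof}

\begin{Example}
In the running example, let $\varphi$ be the sign. A nonzero sign implies the survival of the eligible process, and these two events have the same probability. So the leaders are determined by the innovations. They are the active vertices, and~\eqref{eq:additive} has at most one nonzero term.
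\end{Example}

\section{The structure of a critical branch}\label{sec:branch}
Throughout this section we assume that $\rho\leq1$ and that a pivotal branch exists with positive probability. We shall find a set of at least two states which is transmitted unchanged to the root, from at most one vertex of each level.

\subsection{A recurrent idempotent}
\begin{lemma}\label{lem:idem}
There are a nonconstant attainable map $e=e\circ e$ and a state $a=e(a)$ with the two following properties.

\smallbreak\noindent\textup{\textbf{(e-rec)}} $\limsup_n\frac1n\sum_{j\leq n}w_j(e)>0$.

\smallbreak\noindent\textup{\textbf{(e-chain)}} Almost surely, the vertices $v$ such that $\pi_v=e$ and $X_v=a$ are pairwise comparable.
\end{lemma}
\begin{proof}
Give each vertex $v$ the type $(X_v,\pi_v)$. This defines a branching process with finitely many types: the children of an individual of type $(s,m)$ have the types $(X_i,m\circ\pi_i)$, taken under the condition $X_\rt=s$. Draw an arrow from one type to another if the first can produce the second. Along a pivotal branch, the types eventually stay in one strongly connected component. So there is a component $C$, all of whose maps are nonconstant, such that the process restricted to $C$ survives with positive probability.

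If we keep only the children of index at most $k$, the expected size of the $n$-th generation of this restricted process is at most $\E Z_{n,k}/\min\nu$. So the truncated mean matrices have spectral radius at most $1$, and the product of their entries along any cycle is at most $1$. These entries increase with $k$, and every arrow of $C$ lies on a cycle, so they stay bounded. Hence the mean matrix of $C$ is finite and irreducible, with spectral radius at most $1$. By \textbf{(Ext)}, each individual with type in $C$ has exactly one child with type in $C$.

Fix $(a,m)\in C$, and let $M$ be the monoid of maps $h:S\to S$ such that $h(a)=a$ and $m\circ h=m$. Its elements are nonconstant. Condition on $X_\rt=a$ and start the branching process from the type $(a,m)$. A vertex $v$ has this type again exactly when $X_v=a$ and $\pi_v\in M$. This event has conditional probability $\Prob(\pi_v\in M)$. All these vertices lie on the unique branch with types in $C$, along which the types form a finite irreducible Markov chain. Therefore $\frac1n\sum_{j\leq n}\sum_{h\in M}w_j(h)$ has a positive limit, and some $h\in M$ satisfies the inequality of \textbf{(e-rec)}.

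Choose $r\geq2$ such that $e=h^r$ is idempotent, and $l$ such that $w_l(h^{r-1})>0$. By~\eqref{eq:words} we have $w_{j+l}(e)\geq w_j(h)\,w_l(h^{r-1})$, which gives \textbf{(e-rec)}. If $\pi_v=e$ and $X_v=a$, then $X_\rt=a$ and $v$ lies on the branch above, since $e\in M$. This gives \textbf{(e-chain)}.
\end{proof}

Let $A=e(S)$, so that $|A|\geq2$. Let $\cO$ be the set of operations $A^k\to A$ obtained by restricting $e\circ p$ to $A^k$, where $p$ is attainable. By \textbf{(O-comp)} and \textbf{(O-const)}, it is closed under substitution and under fixing arguments in $A$. Moreover, if $q\in\cO$ then $q(e(\cdot),\dots,e(\cdot))$ is attainable.

The permutations of $A$ which belong to $\cO$ form a group. We call the other unary members of $\cO$ \emph{singular}. A \emph{section} of an operation is a unary map obtained by fixing all its arguments but one.

\begin{lemma}\label{lem:singular}
Every singular map has a constant power.
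\end{lemma}
\begin{proof}
A singular map has an idempotent power, which is singular and fixes its image. So it suffices to show that a singular $q$ cannot fix two points. Suppose that it does. Then $f=q\circ e$ is attainable, $|f(S)|<|A|$, and $w_n(f)\leq1$ for all $n$ by~\eqref{eq:diag}.

Give a word $(h_1,\dots,h_n)$ of maps the weight $\prod_jw_1(h_j)$. Choose a word $\omega$ with composite $f$, length $l\geq1$ and weight $\beta>0$. If $\alpha$ and $\alpha'$ have composite $e$, then $\alpha\omega\alpha'$ has composite $f$. A given word has at most $l$ such decompositions. Indeed, if two of them placed $\omega$ at positions at least $l$ apart, then $\omega$ would be a factor of a word with composite $e$, forcing $|A|\leq|f(S)|$. So~\eqref{eq:words} gives
\[
\beta\sum_{i+j=n}w_i(e)\,w_j(e)\leq l\,w_{n+l}(f)\leq l\,.
\]
Summing these inequalities, we get $\beta\bigl(\sum_{j\leq n}w_j(e)\bigr)^2\leq l(2n+1)$, which contradicts \textbf{(e-rec)}.
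\end{proof}

\subsection{Thick and thin states}
\begin{definition}
A state $x\in A$ is \emph{thick} if it is neutral for some binary $q\in\cO$, that is, $q(x,\cdot)=q(\cdot,x)=\id_A$. Otherwise it is \emph{thin}.
\end{definition}

\begin{lemma}\label{lem:thick}
The following properties hold.
\begin{enumerate}
\item If $q\in\cO$ is binary and $q(x,\cdot)$ and $q(\cdot,y)$ are permutations, then $x$ and $y$ are thick.
\item Almost surely, the vertices $v$ such that $\pi_v=e$ and $X_v$ is a thin state of $A$ are pairwise comparable.
\item The state $a$ is thin.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), compose $q$ with the inverse of $q(\cdot,y)$, so as to have $q(\cdot,y)=\id_A$. The permutation $\sigma=q(x,\cdot)$ then maps $y$ to $x$, and $x$ is neutral for $q(\cdot,\sigma^{-1}(\cdot))$. The case of $y$ is symmetric.

For (2), let $u,v$ be two such vertices and suppose that they are incomparable. The restriction of $e\circ\pi_{(u,v)}$ belongs to $\cO$, and its two sections through $(X_u,X_v)$ are the identity. This contradicts (1).

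For (3), suppose that $a$ is neutral for $q$. There is an antichain $(u,v)$ such that, with positive probability, $\pi_{(u,v)}=q(e(\cdot),e(\cdot))$ and $X_u=X_v=a$. On this event $\pi_u=\pi_v=e$, contradicting \textbf{(e-chain)}.
\end{proof}

Let $\chi:A\to\{0,1\}$ be the indicator function of the thick states.

\begin{lemma}\label{lem:boolean}
Assume that a thick state exists. For every $q\in\cO$ there is a Boolean function $\bar q$ such that $\chi(q(x_1,\dots,x_k))=\bar q(\chi(x_1),\dots,\chi(x_k))$. A section of $q$ is a permutation exactly when the corresponding section of $\bar q$ is nonconstant. Moreover $\bar q$ is either constant or a conjunction of some of its variables.
\end{lemma}
\begin{proof}
Let $\approx$ be the equivalence on $A$ generated by $h(x)\approx h(y)$, for $h$ singular and $x,y\in A$. We first show that it has at least two classes. In a long enough composite $h_1\circ\cdots\circ h_n$ of singular maps, two prefixes coincide. This gives a prefix $p$ and a singular $h$ such that $p=p\circ h$. By Lemma~\ref{lem:singular}, $p$ is constant, and so is the whole composite. We can therefore choose a nonconstant composite $p_0$ of maximal length, possibly the empty one. Then $p_0\circ h$ is constant for every singular $h$, so $p_0$ is constant on each class, and there are at least two classes.

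A unary member of $\cO$ composed with a singular map is singular. Hence all unary members of $\cO$, and consequently all its members, respect $\approx$. On $A/{\approx}$, permutations induce permutations and singular maps induce constants.

Let $x$ be neutral for a binary $r\in\cO$ and let $y\approx x$. The sections $r(y,\cdot)$ and $r(\cdot,y)$ induce the identity on $A/{\approx}$, so they are not singular. By Lemma~\ref{lem:thick}(1), $y$ is thick. Thus $\chi$ is constant on classes, and $\chi\circ h$ is constant when $h$ is singular. When $\sigma\in\cO$ is a permutation, conjugating by $\sigma$ shows that $\chi\circ\sigma=\chi$.

The map $\chi$ takes both values, since $a$ is thin. Changing one argument at a time, we see that $\bar q$ is well defined. Its sections are the identity or constant, according as those of $q$ are permutations or singular. In particular $\bar q$ is monotone. If two of its sections through a point are nonconstant, the two corresponding coordinates equal $1$ by Lemma~\ref{lem:thick}(1).

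Suppose that $\bar q$ is not constant, and consider a maximal point where it vanishes. This point has a zero coordinate, and the section along each of its zero coordinates is nonconstant. So it has exactly one zero coordinate. It follows that $\bar q$ is a conjunction of variables.
\end{proof}

\begin{lemma}\label{lem:allthin}
Every state of $A$ is thin.
\end{lemma}
\begin{proof}
Suppose that some state is neutral for a binary $q\in\cO$. By Lemma~\ref{lem:boolean}, $\bar q$ is the conjunction of its two variables. Hence $z=q(a,a)$ is thin, and $q(a,\cdot)$ and $q(\cdot,a)$ are singular. Choose an antichain $(u_1,u_2)$ at which $p=q(e(\cdot),e(\cdot))$ occurs with positive probability, and let $d=\max(|u_1|,|u_2|)$. The event
\[
G_v=\{\pi^v_{(u_1,u_2)}=p,\ X_{vu_1}=X_{vu_2}=a\}
\]
has a probability $\gamma>0$ which does not depend on $v$. It is independent of $\pi_v$ and implies $X_v=z$.

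Call $v$ \emph{marked} if $\pi_v=e$ and $G_v$ holds. By Lemma~\ref{lem:thick}(2), the marked vertices are pairwise comparable. We claim that almost surely no two marked vertices $v,v'$ satisfy $|v'|\geq|v|+d$. For such a pair there are two cases.

\Case\emph{One of the $vu_j$ is a prefix of $v'$.}
Then the image of $\pi_{v'}$ is contained in that of $\pi_{vu_j}$, which is $q(A,a)$ or $q(a,A)$. Both are proper subsets of $A$, contradicting $\pi_{v'}=e$.

\Case\emph{The triple $(vu_1,vu_2,v')$ is an antichain.}
Let $r\in\cO$ be the restriction of $e\circ\pi_{(vu_1,vu_2,v')}$. We have $r(\cdot,\cdot,z)=q$, so $\bar r(\cdot,\cdot,0)$ is not constant. Hence $\bar r$ is a conjunction which does not involve its third variable. But $r(a,a,\cdot)=\id_A$ because $\pi_{v'}=e$, and this contradicts Lemma~\ref{lem:boolean}.
\smallbreak

So there are at most $d$ marked vertices. Taking expectations gives $\gamma\sum_nw_n(e)\leq d$, which contradicts \textbf{(e-rec)}.
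\end{proof}

\begin{theorem}\label{th:frombranch}
If $\rho\leq1$ and a pivotal branch exists with positive probability, then the recursion is not endogenous.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:allthin} and~\ref{lem:thick}(2), the events $\{\pi_v=e,\ X_v\in A\}$ for $|v|=n$ are almost surely disjoint. On each of them $X_\rt=X_v$. Let $F_n$ be any $\cG_n$-measurable variable with values in $S$. Since $X_v$ is independent of $(\pi_v,F_n)$ and $|A|\geq2$, we have
\[
\Prob(X_\rt\neq F_n)\geq\sum_{|v|=n}\Prob(\pi_v=e,\ X_v\in A\setminus\{F_n\})\geq(\min\nu)\,w_n(e)\,.
\]
If the recursion were endogenous, martingale convergence would provide variables $F_n$ for which the left hand side tends to $0$. We would get $w_n(e)\to0$, contradicting \textbf{(e-rec)}.
\end{proof}

\section{The endogeny criterion}\label{sec:criterion}
Putting the previous sections together, we obtain the announced characterization.

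\begin{theorem}\label{th:main}
For a recursion with finitely many states, the two following conditions are equivalent.
\begin{enumerate}
\item The recursion is endogenous.
\item Almost surely, there is no pivotal branch.
\end{enumerate}
They imply $\rho\leq1$. On the other hand, there is a tree automaton with nine states and between one and three children per vertex which has a critical solution that is not endogenous.
\end{theorem}
\begin{proof}
If $\rho>1$, both conditions fail, by Theorem~\ref{th:bound} and Lemma~\ref{lem:growth}. If $\rho\leq1$, they are equivalent by Theorems~\ref{th:tobranch} and~\ref{th:frombranch}. The automaton is that of Examples~\ref{ex:def} and~\ref{ex:critical}.
\end{proof}

For a tree automaton, K\"onig's lemma turns the second condition into the almost sure finiteness of the set of pivotal vertices. So the two-state theorem of~\cite{JPS} extends to every finite number of states once ``subcritical or critical'' is replaced by ``almost surely finite'', and it does not extend without this change.

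\begin{remark}
For two states we recover that theorem without its moment condition. Nonconstant maps are then bijections, so $\rho$ is the expected number of pivotal children of the root. Suppose that $\rho\leq1$ and that endogeny fails, so that pivotal branches exist with positive probability. The expected number of pivotal vertices of level $n$ is $\rho^n$, hence $\rho=1$. In Section~\ref{sec:branch} we have $A=S$, so Lemmas~\ref{lem:allthin} and~\ref{lem:thick}(1) show that the root has at most one pivotal child. It therefore has exactly one almost surely. This is impossible for a tree automaton with $\Prob(N\geq2)>0$: when all the children have the same state, either all of them are pivotal or none is.
\end{remark}

\begin{remark}
The finiteness of $S$ cannot be dropped. Take $S=\{0,1,2,\dots\}$ and $g(\xi,x)=\max(0,x_1+\xi)$, where $\xi$ equals $1$ with probability $1/3$ and $-1$ otherwise. In the stationary process, $X_\rt$ is the supremum of the partial sums of the innovations along the branch $\rt,1,11,\dots$, so the process is endogenous. Yet every vertex of this branch is pivotal.
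\end{remark}

\section*{Conclusion}
With finitely many states, randomness can reach the root from infinity in only two ways. Either the pivotal vertices multiply exponentially, or some observable is carried by boundedly many branches. The first situation is detected by the growth rate. The second can occur at the same growth rate as endogeny, and it is detected by the differential at the summable pair $(K_*,U_*)$. The covariance map and its differential make sense for arbitrary state spaces. It would be interesting to find a quantitative notion of pivotality for which they give a criterion in that generality.

\end{document}
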